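\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}
\newcommand{\df}{{\rm d}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\Nb}{\overline N}
\newcommand{\nn}{\nonumber\\}

\begin{document}

\begin{center}
{\Large\bf Soft and Coulomb threshold improved $ZH$ production at the LHC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
The best available prediction for $gg\to ZH$ has NLO+NLL accuracy with exact top mass
dependence. It is singular at the invariant mass $Q=2m_t$, where the spectrum peaks. We derive
a matched cross-section that is finite there. It resums soft gluons to NNLL and Coulomb gluons
to next-to-leading order. We obtain all terms of the three-loop amplitude that diverge at
$Q=2m_t$, with full mass dependence, and an all-order sum rule for the integrated rate. The sum
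rule shows that the expansion for stable top quarks first diverges at N4LO. At leading order
in the threshold expansion, Coulomb exchange beyond two loops roughly doubles the rate in the
dominant partial wave near $Q=343$ GeV.

\tableofcontents

\section{Introduction}
\label{sec:intro}
Higgs production together with a $Z$ boson tests the couplings of the Higgs boson to the weak
bosons and to the top quark at the Large Hadron Collider (LHC). Its Drell--Yan (DY) type
channel is known to third order in QCD (N3LO) \cite{Baglio}, with soft gluons resummed to the
corresponding logarithmic accuracy (N3LL) \cite{DasDY}. The theory error is therefore dominated
by the loop-induced gluon fusion channel. This channel has been computed at leading order (LO)
\cite{Kniehl}, at NLO for a heavy top quark \cite{Altenkamp}, and at NLO with top mass
dependence \cite{NLO,ggxy}. The three-loop amplitude is known only as an expansion in $1/m_t$
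\cite{ThreeLoop}, which does not reach the peak of the spectrum.

Soft gluons in $gg\to ZH$ were first resummed at NLL in \cite{Harlander}. Das, Dey, Kumar and
Samanta \cite{Das} extended this to the distribution in the invariant mass $Q$ of the $ZH$ pair.
With a Born-improved hard function they found $151.3$ fb at NLO+NLL for $13.6$ TeV. Banerjee et
al.\ \cite{Banerjee} then included the top mass dependence of the two-loop amplitude and found
$144.95$ fb. To our knowledge theirs is the most accurate prediction so far.

These calculations leave out a second threshold. Near $Q=2m_t$ the top quarks in the loop have
a small velocity $v$, and each gluon exchanged between them gives a factor $\alpha_s/v$. The
Born-improved hard function misses this effect. The exact NLO one contains a single exchange,
which diverges logarithmically. Such terms have been resummed for pseudoscalar Higgs decays
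\cite{MSY}, for $gg\to\gamma\gamma$ \cite{diphoton} and for $gg\to\gamma Z$ \cite{gammaZ}, and
they have been expanded to three loops for $gg\to HH$ \cite{GMR}. We use the same
non-relativistic method. For $ZH$, the annihilation $t\bar t({}^1S_0)\to ZH$ has been studied
at tree level \cite{Barger}, one loop \cite{KP} and two loops \cite{Jia}. Its matching to the
$gg\to ZH$ continuum was left open in \cite{Jia}.

In this article we carry out that matching and combine it with soft gluon resummation at NNLL.
The soft exponent and the Coulomb Green function are taken from the literature. The new results
are the matched cross-section, Eqs.~\eqref{eq:Fres} and \eqref{eq:match}, the three-loop
singularities, Eq.~\eqref{eq:F2}, and the sum rule, Eq.~\eqref{eq:sumrule}.
Section~\ref{sec:theory} derives the cross-section formula. Section~\ref{sec:results} applies it
to the line shape and to the integrated rate, and Section~\ref{sec:conclusion} gives our
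conclusions.

\section{$ZH$ production near the two thresholds}
\label{sec:theory}
We write $m$ for the top pole mass, $\Gamma_t$ for the top width and $E=Q-2m$. We set
$\mu_R=\mu_F=Q$ and $a_s=\alpha_s(Q)/4\pi$, with $n_f=5$ massless flavours and $\beta_0=23/3$.
Electroweak corrections other than $\Gamma_t$ are neglected.

\paragraph{Soft gluons.}
Let $\sigma_\infty$ be the partonic Born cross-section at $\hat s=Q^2$ for $m\to\infty$, and let
$N$ be the Mellin variable conjugate to $z=Q^2/\hat s$. At leading power in $1/N$, the partonic
coefficient normalized to $\sigma_\infty$ is $H(Q)\,\Delta_N$. At NNLL the soft factor is
\cite{Catani,BNX}
\begin{align}\label{eq:soft}
\Delta_N&=\Big[1+2\zeta_2C_A\,a_s(Q/\Nb)\Big]
\exp\int_{Q^2/\Nb^2}^{Q^2}\frac{\df q^2}{q^2}
\left[A_g\big(a_s(q)\big)\ln\frac{\Nb^2q^2}{Q^2}-\gamma^W a_s^2(q)\right],\nn
\gamma^W&=C_A^2\Big(-\frac{808}{27}+\frac{11\pi^2}{9}+28\zeta_3\Big)
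+C_An_f\Big(\frac{112}{27}-\frac{2\pi^2}{9}\Big).
\end{align}
Here $\Nb=Ne^{\gamma_E}$. The cusp anomalous dimension $A_g=4C_Aa_s+\dots$ \cite{VMV} and the
running coupling are taken to three loops. By NNLL we mean this exponent together with one-loop
constants.

The hard function $H$ is the squared virtual amplitude, with infrared poles subtracted in the
$\overline{\rm MS}$ scheme, summed over helicities and averaged over angles. Different partial
waves do not interfere in it, so
\begin{align}\label{eq:H}
H=|F|^2+H',\qquad F=F^{(0)}+a_sF^{(1)}+a_s^2F^{(2)}+\dots\,.
\end{align}
Here $F$ is the $J=0$ wave, which has equal gluon helicities and a longitudinal $Z$. The term
$F^{(n)}$ has $n+1$ loops, and $F^{(0)}\to1$ for $m\to\infty$. All other waves are collected
in $H'$.

\paragraph{Coulomb gluons.}
We count $v=|(E+i\Gamma_t)/m|^{1/2}\sim\alpha_s$. In the threshold expansion \cite{BS}, the
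amplitude is the sum of a hard part, which is a power series in $E$, and a part in which a
non-relativistic pair propagates between two local vertices. The latter starts at order $v$,
with an $S$-wave pair.

This pair annihilates into $ZH$, so it is a colour singlet. It is produced from two gluons, so
it is even under charge conjugation. It is therefore in the state ${}^1S_0$ and contributes only
to $F$. Vertices with derivatives, including $P$-waves, and relativistic corrections to the
potential cost a further factor $v^2$. Soft gluons couple at leading power to the total colour
charge of the pair \cite{BFS}, which is zero. Hence $\Delta_N$ is unchanged, $H'$ needs no
resummation through order $v^2$, and
\begin{align}\label{eq:fact}
F=F_{\rm hard}(E)+{\cal N}\,(1+a_sc)\,g(E+i\Gamma_t)+{\cal O}(v^3),\qquad c=c_g+c_Z\,.
\end{align}
The constants $c_g$ and $c_Z$ are the one-loop corrections to the production and annihilation
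vertices. The shift $E\to E+i\Gamma_t$ accounts for the top decay \cite{FK}.

The function $g$ is $4\pi/m^2$ times the Coulomb Green function at the origin. Define
\begin{align}
\ab=C_F\alpha_s(\mu_C),\quad \lambda=\frac{\ab}{2\sqrt{-E/m}},\quad
L=\ln\frac{\mu_C}{2\sqrt{-mE}},\quad \hat\psi=\gamma_E+\psi(1-\lambda).
\end{align}
Through NLO one has \cite{BSS,BFKS}
\begin{align}\label{eq:green}
g(E)={}&\ab\left\{-\frac1{2\lambda}+L-\hat\psi
+a_s(\mu_C)\Big[a_1(L+j_0)+\beta_0(L^2+2j_0L+j_1)\Big]\right\}\nn
&+C_F\int_{\mu_C}^{2m}\frac{\df\mu}{\mu}\,\alpha_s(\mu)\big[1+a_1a_s(\mu)\big],\nn
j_0={}&\lambda\psi'-\hat\psi,\nn
j_1={}&4\,{}_4F_3(1,1,1,1;2,2,1-\lambda;1)+\lambda\psi''-2\lambda\hat\psi\psi'
-3\psi'+\hat\psi^2-\zeta_2\,,
\end{align}
where $a_1=43/9$ and the derivatives of $\psi$ are taken at $1-\lambda$. Both $j_0$ and $j_1$
vanish at $\lambda=0$. An additive constant can be moved freely between $g$ and $F_{\rm hard}$,
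and the second line is our choice for it. The derivative of the first line with respect to
$\ln\mu_C$ is $\ab[1+a_1a_s(\mu_C)]$ up to higher orders. With this choice $g$ is therefore
independent of $\mu_C$ to the order considered.

The production coefficient is known from quarkonium production \cite{Petrelli,BFKS}. At the
scale $2m$ it is real:
\begin{align}\label{eq:cg}
c_g=C_F\Big(\frac{\pi^2}{2}-10\Big)+C_A\Big(2+\frac{2\pi^2}{3}\Big).
\end{align}
It remains to determine ${\cal N}$ and $c_Z$. We derive $c_Z$ in full, because our value differs
from the one quoted in \cite{Jia}.

\paragraph{The annihilation vertex.}
Set $m=1$ and $\rho_X=m_X^2/m^2$ for $X=H,Z$. Both quarks have momentum $p$, and $e$ is the
polarization vector of the $Z$. Let
\begin{align}
k=p-p_H=p_Z-p,\qquad \delta=1-k^2=2-\tfrac12(\rho_H+\rho_Z),\qquad e\cdot k=-e\cdot p\,.
\end{align}
The ${}^1S_0$ projector is $\Pi=(\slashed p+1)\gamma_5$. By charge conjugation only the axial
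coupling of the $Z$ contributes, and the two top-exchange graphs are equal. In the unitary gauge,
with common couplings removed, the $s$-channel graph and one top-exchange graph are
\begin{align}\label{eq:tree}
M_s=-2\,e\cdot p\;{\rm Tr}[\Pi\slashed p\gamma_5]=8\,e\cdot p,\qquad
M_t=-\frac1\delta{\rm Tr}[\Pi\slashed e\gamma_5(\slashed k+1)]=\frac{4\,e\cdot p_Z}{\delta}=0 .
\end{align}
The box graphs of $gg\to ZH$ thus have no term of order $v$. That term comes entirely from the
triangle, whose contribution to $F^{(0)}$ is
\begin{align}
\frac{4m^2}{Q^2}\arcsin^2\frac{Q}{2m}=\frac{\pi^2}{4}-\pi\sqrt{-E/m}+{\cal O}(E).
\end{align}
Since $g=-\sqrt{-E/m}$ for $\alpha_s=0$, we find ${\cal N}=\pi$.

At one loop, $M_s$ is multiplied by the matching factor $1-6C_Fa_s$ of the axial current
\cite{BF}. The top-exchange graph receives a box, two vertex corrections and a self-energy.
Every term proportional to its tree structure drops out by Eq.~\eqref{eq:tree}. This includes
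the wave function and Yukawa counterterms. Define
\begin{align}
D_0=\ell^2,\qquad D_{1,2}=\ell^2\pm2\ell\cdot p,\qquad D_3=(\ell+k)^2-1,\qquad
\eta=\frac{e\cdot\ell}{e\cdot p},
\end{align}
and $\int_\ell=\int\df^d\ell/(i\pi^{d/2})$. We use the Feynman gauge for the gluon and subtract
the mass on shell. In units of $C_Fa_sM_s$ the traces give
\begin{align}\label{eq:graphs}
I_{\rm box}&=\int_\ell\frac{(3-2\eta)D_0+2\ell\cdot k+2(1-p\cdot k)\eta}{D_0D_1D_2D_3},\nn
I_H&=\int_\ell\frac{1-\frac2\delta\big[(k-p)\cdot\ell+(1-p\cdot k)\eta\big]}{D_0D_1D_3},\nn
I_Z&=\frac1\delta\int_\ell\frac{1-\eta}{D_0}\Big(\frac1{D_2}-\frac1{D_3}\Big)
=\frac1\delta\int_0^1\df y\,(1-y)\,{\cal L}(y),\nn
I_\Sigma&=-\frac1\delta\int_0^1\df y\,(1+y)\,{\cal L}(y),\qquad
{\cal L}(y)=\ln\Big(1+\delta\,\frac{1-y}{y}\Big).
\end{align}
All four are finite. To evaluate the first two we introduce
\begin{align}
[f]_X=\int_0^1\df y\int_0^1\df r\,\frac{f}{U_X},\qquad
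U_X=r\big[1-\rho_X\,y(1-y)\big]+(1-r)\,\delta y\,.
\end{align}
Take Feynman parameters $1-r$, $r(1-y)$ and $ry$. A numerator $f$ linear in $\ell$ over
$D_0D_1D_3$ then integrates to $-[f]_H$, with $\ell\to-r(1-y)p-ryk$ and $\eta\to r(2y-1)$. Over
$D_0D_2D_3$ it integrates to $-[f]_Z$, with $\ell\to r(1-y)p-ryk$ and $\eta\to r$. In particular
$I_H=-[1-2ry]_H$.

For the box we use $1/(D_1D_2)=(1/D_1+1/D_2)/(2D_0)$. The term with $D_0$ in the numerator
becomes
\begin{align}
-\tfrac12[3+2r-4ry]_H-\tfrac12[3-2r]_Z\,.
\end{align}
For the other terms, write $T^\mu=\int_\ell\ell^\mu/(D_0D_1D_2D_3)=T_pp^\mu+T_kk^\mu$. They add
up to $2p\cdot T-2\delta T_k$. The identity $4\ell\cdot p=D_1-D_2$ and the same partial fraction
give, respectively,
\begin{align}
2p\cdot T=\tfrac12[1]_H-\tfrac12[1]_Z,\qquad
-2\delta T_k=\sum_X\int_0^1\!\df y\int_0^1\!\df r\,\frac{\delta y(1-r)}{U_X^2}=[r]_H+[r]_Z\,.
\end{align}
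Thus $I_{\rm box}=-[1-2ry]_H-2[1-r]_Z$. Adding the $s$-channel graph and both top-exchange
graphs, we obtain
\begin{align}\label{eq:cZ}
c_Z=-C_F\left\{6+4[1-2ry]_H+4[1-r]_Z+\frac4\delta\int_0^1\df y\;y\,{\cal L}(y)\right\}.
\end{align}
For $\rho_H=\rho_Z=0$ the last three terms in the braces are $8-\pi^2/2$, $4\ln2$ and
$4\ln2-2$. Then $c_Z=C_F(\pi^2/2-12-8\ln2)$, which is the result of K\"uhn and Peter \cite{KP}
as quoted in \cite{Jia}.

\paragraph{Matching.}
With $L_0=-\frac12\ln(-E/m-i0)$, the part of $(1+a_sc)g$ already present in the zero-width
two-loop amplitude is
\begin{align}
g_{\rm tr}(E)=-(1+a_sc)\sqrt{-E/m-i0}+4\pi C_Fa_sL_0\,.
\end{align}
Subtracting it avoids double counting and gives the resummed wave
\begin{align}\label{eq:Fres}
F_{\rm res}=F^{(0)}+a_sF^{(1)}
+\pi\,\chi(E)\Big[(1+a_sc)\,g(E+i\Gamma_t)-g_{\rm tr}(E)\Big].
\end{align}
The smooth function $\chi$ equals one for $|E|\ll m$ and falls to zero as $|E|$ becomes of order
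$m$. In that transition region the bracket is an ordinary NNLO or finite-width correction. The
hadronic distribution is
\begin{align}\label{eq:match}
Q^2\frac{\df\sigma_{gg}}{\df Q^2}=Q^2\frac{\df\sigma_{gg}^{\rm NLO}}{\df Q^2}
+\tau\sigma_\infty\int\frac{\df N}{2\pi i}\,\tau^{-N}f_{g,N}^2
\Big[\big(|F_{\rm res}|^2+H'\big)\Delta_N-\big(H\Delta_N\big)\big|_{\rm tr}\Big].
\end{align}
Here $\tau=Q^2/S$, $\sqrt S$ is the collider energy, and $f_{g,N}$ is the Mellin moment of the
gluon density. The contour is that of the minimal prescription \cite{MP}. The term $H'$ is taken
at NLO, and ``tr'' denotes truncation at NLO with $\Gamma_t=0$. The DY-type channel is added
unchanged, as in \cite{Das}.

The two-loop amplitude cancels between the first and last terms of Eq.~\eqref{eq:match}. In
$F_{\rm res}$ its logarithm $L_0$ cancels against $g_{\rm tr}$. The singularity at $Q=2m$ is
therefore removed, while the exact NLO result is kept. At leading power in $1/N$,
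Eq.~\eqref{eq:fact} shows that all QCD terms through order $v^2$ are included, except for the
$E$-independent three-loop constant in $F_{\rm hard}$. The only fixed-order input is the
existing NLO calculation \cite{ggxy}.

\section{Results}
\label{sec:results}
We take the masses of \cite{Das}, and couplings that correspond to $\alpha_s(m_Z)=0.118$:
\begin{gather}
m=172.57\text{ GeV},\quad m_H=125.2\text{ GeV},\quad m_Z=91.188\text{ GeV},\quad
\Gamma_t=1.33\text{ GeV},\nn
\alpha_s(2m)=0.0983,\qquad \alpha_s(\mu_C)=0.140,\qquad \mu_C=m\ab=32.2\text{ GeV}.
\end{gather}
The numbers below come from elementary quadrature and series summation. We have not performed
the convolution with parton densities in Eq.~\eqref{eq:match}.

\paragraph{Three-loop singularities.}
For these masses $[1-2ry]_H=0.884$, $[1-r]_Z=0.797$ and
$\delta^{-1}\int_0^1\df y\,y{\cal L}=0.211$. Hence
\begin{align}
c_g=18.99,\qquad c_Z=-18.09,\qquad c=0.90\,.
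\end{align}
The annihilation rate is corrected by a factor $1+\alpha_s\delta K_1$, with
$\delta K_1=c_Z/2\pi=-2.88$. For nearly the same masses, Ref.~\cite{Jia} quotes $-2.717$.
However, the coefficient of the factorization logarithm in its Eq.~(15) is $3.567$, whereas the
anomalous dimension of the ${}^1S_0$ operator requires $C_F^2+C_FC_A/2=34/9$. Multiplying
$-2.717$ by $(34/9)/3.567$ gives $-2.88$. This suggests that the difference is a common
normalization factor in the coefficients of \cite{Jia}. We use Eq.~\eqref{eq:cZ}.

Now set $\Gamma_t=0$ and $\mu_C=2m$ in Eqs.~\eqref{eq:fact} and \eqref{eq:green}, and expand with
$-\hat\psi=\sum_{j\ge1}\zeta_{j+1}\lambda^j$. The neglected ${\cal O}(v^3)$ terms enter at three
loops as $\alpha_s^2v$ times logarithms, so they vanish at threshold. For $E\to0$ we obtain
\begin{align}
F^{(1)}&=4\pi^2C_FL_0+{\cal O}(1),\label{eq:F1}\\
F^{(2)}&=\frac{4\pi^5C_F^2}{3\sqrt{-E/m-i0}}
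+4\pi^2C_F\Big[\beta_0L_0^2+(a_1+c_g+c_Z)L_0\Big]+{\cal O}(1)\nn
&\simeq\frac{725}{\sqrt{-E/m-i0}}+404\,L_0^2+299\,L_0+{\cal O}(1).\label{eq:F2}
\end{align}
All other partial waves stay finite through three loops. Equation~\eqref{eq:F1} is the
integrable singularity of the NLO+NLL spectrum. Equation~\eqref{eq:F2} is the complete singular
part of the NNLO virtual amplitude, with exact dependence on $m$, $m_H$ and $m_Z$. No finite
order of the $1/m$ expansion contains it.

\paragraph{Invariant mass distribution.}
We first need $F^{(0)}$ at threshold. Set $m=1$, $\bar s=s-\rho_H-\rho_Z$ and
$\kappa=\bar s^2-4\rho_H\rho_Z$. With triangle and box added, the one-loop amplitude for equal
gluon helicities and a longitudinal $Z$ \cite{Kniehl} reads, in our normalization,
\begin{align}\label{eq:born}
{\cal A}&=2D_{tu}+2\Big(1+\frac{s\rho_H\rho_Z}{\kappa}\Big)(D_{st}+D_{su})
+2\Big(\frac{s\bar s}{\kappa}-1\Big)\Big[C_0(0,0,s)+\frac{R}{2s}\Big],\nn
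R&=\sum_{w=t,u}\;\sum_{X=H,Z}(w-\rho_X)\,C_0(0,\rho_X,w)-(tu-\rho_H\rho_Z)D_{tu}\,.
\end{align}
Here $C_0$, $D_{st}=D_0(0,0,\rho_Z,\rho_H;s,t)$ and $D_{tu}=D_0(0,\rho_Z,0,\rho_H;t,u)$ are the
standard scalar integrals with unit internal masses. Near $s=4$, the square-root term of each of
$D_{st}$ and $D_{su}$ is $-2/\bar s$ times that of $C_0(0,0,s)$. The square-root term of
${\cal A}$ is then that of $-2C_0(0,0,s)$, which is the triangle. This confirms ${\cal N}=\pi$.

At $s=4$ and scattering angle $\cos^2\theta=1/3$ we have $C_0(0,0,4)=-\pi^2/8$,
$D_{st}+D_{su}=1.0725$, $D_{tu}=0.1363$ and $R=3.382$. These give ${\cal A}=2.016$, compared with
${\cal A}=2.003$ at $\cos\theta=0$. The amplitude is almost isotropic, and two-point Gauss
quadrature gives $F^{(0)}=2.02$. This helicity configuration is known to dominate strongly (see
\cite{GPR}, where the same loops are studied in $\gamma\gamma\to ZH$). Thus $|F|^2$ controls the
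peak of the spectrum.

To show the size of the effect we keep the LO Green function. We drop the terms of order $E/m$
and the terms of order $a_s$ that have no threshold logarithm. For $\mu_C=m\ab$,
Eq.~\eqref{eq:Fres} then becomes
\begin{align}\label{eq:LOshape}
F_{\rm res}\simeq B+\pi\ab\Big[-\frac1{2\lambda}+\ln\lambda-\hat\psi\Big],\qquad
B=2.02+\frac{2\pi^2C_F}{\beta_0}\ln\frac{\alpha_s(\mu_C)}{\alpha_s(2m)}=3.23\,,
\end{align}
with $\lambda$ evaluated at $E+i\Gamma_t$. Let $F_{\rm 2L}$ be the same expression without
$\hat\psi$. It has the same width and couplings, but only the single Coulomb exchange present at
two loops. Table~\ref{tab:shape} compares the two. Their ratio does not depend on $N$, so it
applies directly to the resummed $J=0$ term of the hadronic distribution, for any parton
densities and collider energy.

\begin{table}[ht]
\centering
\begin{tabular}{|r|c|r|r|c|}
\hline
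$E$ (GeV)&$\lambda$&$|F_{\rm 2L}|^2$&$|F_{\rm res}|^2$&Ratio\\
\hline\hline
$-6$&$0.492+0.054i$&5.0&9.1&1.83\\
$-4$&$0.590+0.095i$&6.0&12.5&2.08\\
$-2$&$0.757+0.229i$&7.6&17.1&2.26\\
$-1$&$0.850+0.425i$&8.7&13.7&1.57\\
$0$&$0.752+0.752i$&9.9&11.8&1.20\\
$2$&$0.229+0.757i$&10.1&11.0&1.09\\
$4$&$0.095+0.590i$&9.8&10.7&1.09\\
\hline
\end{tabular}
\caption{The $J=0$ hard function with one Coulomb exchange and with all exchanges, in the
approximation of Eq.~\eqref{eq:LOshape}. The invariant mass is $Q=345.14\text{ GeV}+E$.}
\label{tab:shape}
\end{table}

The maximum moves below threshold, to $Q\simeq343$ GeV, where the enhancement is a factor $2.3$.
For comparison, the NLO+NLL scale uncertainty at $Q=2m$ is about $22\%$ \cite{Banerjee}. The
dropped two-loop constant shifts $B$. Varying $B$ by $\pm0.3$ moves the factor between $2.1$ and
$2.5$. The NLO potential, which is in Eq.~\eqref{eq:Fres} but not in the table, lowers the ground
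state by a further $0.7$ GeV.

\paragraph{Integrated cross-section.}
For a quantity linear in the Green function, analyticity removes the enhancement after
integration over $E$ \cite{BRF}. Our rate also contains $|g|^2$, which has singularities on both
sides of the real axis. We now integrate it to all orders for the LO Green function, absorbing
the constant in Eq.~\eqref{eq:green} into $B$. Define
\begin{gather}
\epsilon=\frac{m\ab^2}{4},\qquad x=\sqrt{\frac{\epsilon}{2\Gamma_t}},\qquad
d_{-1}=\frac1{4\sqrt\pi},\qquad d_0=\frac12,\qquad
d_j=\frac{\zeta_{j+1}}{\Gamma(j/2)}\quad(j\ge1),\nn
\Phi(x)=\frac\pi2\sum_{n\ge3}\Gamma\Big(\frac n2-1\Big)\,x^{n-2}
\sum_{\substack{j+l=n\\ j,l\ge-1}}d_jd_l\cos\frac{\pi(j-l)}4\,.\label{eq:Phi}
\end{gather}
This series converges for $x<1$ and continues analytically to all $x>0$. For any
$\Lambda>\epsilon$,
\begin{align}\label{eq:sumrule}
\int_{-\Lambda}^{\Lambda}\df E\,\big|B+\pi g(E+i\Gamma_t)\big|^2
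=I_{\rm reg}+\pi^2m\ab^4\left[\frac{\pi^4}{120}\ln\frac{\Lambda}{\Gamma_t}+\Phi(x)\right].
\end{align}
Here $I_{\rm reg}$ is a power series in $\ab$, at fixed $B$ and $\mu_C$, whose coefficients stay
bounded as $\Gamma_t\to0$.

To prove this, write $g=\ab\sum_{j\ge-1}u_j$ for $|\lambda|<1$, with $u_{-1}=-1/(2\lambda)$,
$u_0=L$ and $u_j=\zeta_{j+1}\lambda^j$. The function $g(E+i\Gamma_t)$ is analytic in the upper
half plane. Its integral can be moved to the semicircle $|E|=\Lambda$, where the series converges
uniformly in $\Gamma_t$. The terms containing $B$ therefore belong to $I_{\rm reg}$. We split
$|g|^2$ into three parts.

First, the products $u_ju_l^*$ with $j+l\le1$ grow at most like $|E|^{-1/2}\big|\ln|E|\big|$ near
$E=0$, uniformly in $\Gamma_t$. They also belong to $I_{\rm reg}$.

Second, the products with $j+l=2$ add up to
\begin{align}
\zeta_2^2|\lambda|^2-\zeta_4\,{\rm Re}\,\frac{\lambda^3}{\lambda^*}
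+2\zeta_3\big({\rm Re}\,L\;{\rm Re}\,\lambda^2+{\rm Im}\,L\;{\rm Im}\,\lambda^2\big).
\end{align}
The product ${\rm Re}\,L\,{\rm Re}\,\lambda^2$ is odd in $E$. The last product has a bounded
integral, because $|{\rm Im}\,L|\le\pi/2$ and
${\rm Im}\,\lambda^2=\epsilon\Gamma_t/(E^2+\Gamma_t^2)$. For $|E|\gg\Gamma_t$, the first two
terms tend to $(\zeta_2^2-\zeta_4)\epsilon/|E|=\pi^4\epsilon/(60|E|)$ on both sides of threshold.
Integrating and multiplying by $\pi^2\ab^2$ gives the logarithm in Eq.~\eqref{eq:sumrule}.

Third, the remainder of $|g|^2$ falls like $|E|^{-3/2}\ln|E|$. We extend its integral to the
whole real line, since the tails $|E|>\Lambda$ only change $I_{\rm reg}$. For $\epsilon<\Gamma_t$
we have $|\lambda|\le\sqrt{\epsilon/\Gamma_t}<1$ everywhere, so we may integrate term by term.
Cauchy's beta integral gives, for $\nu+\nu'>1$,
\begin{align}
\int_{-\infty}^{\infty}\frac{\df E}{(-E-i\Gamma_t)^{\nu}(-E+i\Gamma_t)^{\nu'}}
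=\frac{2\pi\,e^{i\pi(\nu-\nu')/2}\,\Gamma(\nu+\nu'-1)}
{\Gamma(\nu)\Gamma(\nu')\,(2\Gamma_t)^{\nu+\nu'-1}}\,.
\end{align}
We use it with $\nu=j/2$ and $\nu'=l/2$. The logarithm in $u_0$ is generated by
$\frac12\partial_\nu$ at $\nu=0$, which gives $d_0=1/2$, and the constant in $u_0$ gives zero.
Since $2\pi\ab^2\epsilon=\pi m\ab^4/2$, the sum is $m\ab^4\Phi(x)$.

To remove the condition $\epsilon<\Gamma_t$, write $|g|^2=g(E+i\Gamma_t)\,g(E-i\Gamma_t)$ and let
$\ab$ be complex. The two factors have cuts along ${\rm Im}\,E=\mp\Gamma_t$, and poles only at
$E=-\epsilon/n^2\mp i\Gamma_t$ with $n\ge1$. The contour ${\rm Im}\,E=-\frac12{\rm Im}\,\epsilon$
separates the two sets whenever $|{\rm Im}\,\epsilon|<2\Gamma_t$. The integral of the remainder
is thus analytic in this domain, which contains the disc $|x|<1$ and the positive real axis. This
completes the proof.

The logarithm in Eq.~\eqref{eq:sumrule} is not affected by subleading terms in the threshold
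expansion. At order $\alpha_s^4$, only products of two leading Coulomb terms are as singular as
$1/|E|$, and terms linear in the Green function are covered by the contour argument. For stable
top quarks, the integrated hard function is therefore finite through N3LO, counted relative to
the $gg$ Born term. It diverges logarithmically at N4LO, and with powers of $1/\Gamma_t$ beyond
that order. The function $\Phi$ sums the leading powers:
\begin{align}
\Phi(x)=1.412x+0.641x^2+0.382x^3+0.245x^4+0.157x^5+0.095x^6+0.050x^7+\dots\,.
\end{align}
Our parameters give $x=0.752$, $\Phi=1.73$ and $\pi^2m\ab^4\Phi=3.6$ GeV. Since $|F|^2\simeq10$
just above threshold, this equals a slice of the spectrum about $0.36$ GeV wide. Taking
$\df\sigma/\df Q\simeq1.1$ fb/GeV there \cite{Banerjee}, we estimate that these terms contribute
about $0.4$ fb, or $0.3\%$ of $\sigma_{gg}$.

\section{Conclusion}
\label{sec:conclusion}
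We have extended the NLO+NLL description of $gg\to ZH$ to a formula with NNLL soft resummation
and NLO Coulomb resummation, matched to the exact NLO result. It removes the singularity that the
previous best prediction has at the peak of the spectrum, and it fixes the singular part of the
three-loop amplitude with full mass dependence. At leading order in the threshold expansion,
multiple Coulomb exchange roughly doubles the $J=0$ rate a few GeV below $2m_t$, far outside the
NLO+NLL scale band. For the integrated rate we have summed the leading width-enhanced terms to
all orders. They begin at N4LO and are small, so an NNLO or N3LO calculation of the total rate
with stable top quarks remains meaningful.

We have not produced a new hadronic total cross-section or scale band, and we do not claim to
have reduced the scale uncertainty of about $19\%$. A numerical prediction requires implementing
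Eq.~\eqref{eq:match} in an NLO code. The leading QCD terms still missing are the regular part of
the three-loop amplitude and hard radiation at NNLO.

\end{document}
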